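\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathbb U}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\esssup}{esssup}

\title{The exact support of fixed points of\\ the multivariate smoothing transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

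\begin{abstract}
Let $Z$ be a nonzero $\R_+^d$-valued solution of the distributional equation $Z=\sum_{i\ge1}A_iZ_i$, where the $A_i$ are random nonnegative matrices. Assuming only irreducibility and branching, we prove that the support of $Z$ is either a compact subset of a simplex or a cone. An explicit linear condition on the matrices decides between the two cases. If some product of the matrices is strictly positive, we give a formula for the support in both cases, and the cone is the same for all solutions. No moment condition is imposed, and the matrices may be dependent and infinite in number.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and objective}

Let $(A_i)_{i\ge1}$ be a random sequence of nonnegative $d\times d$ matrices, called the weights, and let $N=\#\{i:A_i\ne0\}\in\{0,1,\dots,\infty\}$. We study the fixed-point equation of the multivariate smoothing transform,
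\begin{equation}\label{eq}
Z\overset{\mathrm{law}}{=}\sum_{i\ge1}A_iZ_i ,
\end{equation}
in which the $Z_i$ are i.i.d.\ copies of $Z$, independent of the weights. By a \emph{solution} we always mean an $\R^d_+$-valued solution with $\PP[Z=0]<1$.

For $d=1$, the equation arises in the study of Mandelbrot cascades \cite{KP}, particle systems \cite{DL} and branching random walks \cite{BK}. Liu \cite{Liu} gave conditions under which the support is the whole half-line.

For $d\ge2$, solutions were constructed and characterized, under moment conditions, by Buraczewski, Damek, Guivarc'h and Mentemeier \cite{BDGM}, by Mentemeier \cite{Men}, and, in the critical case, by Kolesko and Mentemeier \cite{KM}. The integrable solution of \cite{BDGM} takes its values in the convex cone $H$ generated by the limit set $\Lambda$ of the weights.

The work closest to ours is that of Mei and Liu \cite{ML}. They assume that $N\ge1$, $1<\E N<\infty$ and $\PP[Z=0]=0$, that the nonzero weights are allowable (have no zero row or column), and that some product of weights is strictly positive. Their main theorem \cite[Theorem 1.1]{ML} is the pair of inclusions
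\begin{equation}\label{ML}
D\subset\supp(Z)\subset H,
\end{equation}
where $D$ consists of the nonnegative combinations of at most $\esssup N$ points of $\Lambda$. It identifies the support when $\esssup N\ge d$. It requires in addition that the weights be i.i.d.\ given $N$, that the characteristic exponent $\alpha$ be $1$ and non-critical, that $\E|Z|<\infty$, and that two positive sums of products of weights have spectral radii on either side of $1$. For dependent weights and for $\alpha<1$, Theorems 1.2 and 1.3 of \cite{ML} give lower bounds on the support. The upper bound is proved there only for integrable solutions.

Our objective is to find the support exactly, and for every solution.
\begin{enumerate}
\item[(a)] We give a necessary and sufficient condition on the weights for the support to be a cone. When it fails, the support is compact.
\item[(b)] We give a formula for the support in both cases. Of the assumptions above we keep only the existence of a strictly positive product, together with a branching condition. The formula covers dependent weights, $\alpha<1$, the critical case, and weights having no characteristic exponent. It is new even under all the hypotheses of \eqref{ML}: both inclusions can be strict whenever $2\le \esssup N<d$.
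\item[(c)] We describe what remains true for weights that are merely irreducible, and show by examples that the remaining hypotheses cannot be omitted.
\end{enumerate}

\subsection{Statements of the main results}
\subsubsection{Notation and conditions}

We use the norms $|x|=\sum_i|x(i)|$ and $\|a\|=\sum_{i,j}|a(i,j)|$, the standard basis $(\mathbf e_j)$, and $\one=(1,\dots,1)^T$. We write $a>0$ if all entries of $a$ are positive; in that case $v(a)$ is its positive right eigenvector of norm $1$. A \emph{cone} is a nonempty subset of $\R_+^d$ invariant under multiplication by nonnegative scalars. It need not be convex.

Let $\U$ be the tree of finite words of positive integers. The length of $u$ is $|u|$, and $u|k$ is its ancestor of length $k$. An \emph{antichain} is a set of words none of which is an ancestor of another. Let $(A_{ui})_{i\ge1}$, $u\in\U$, be i.i.d.\ copies of the sequence of weights, and set
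\[
G_\emptyset=\mathrm{Id},\qquad G_{ui}=G_uA_{ui},\qquad Y_n=\sum_{|u|=n}G_u,\qquad M=\E Y_1 .
\]
The entries of $Y_n$ and $M$ may be infinite. Let $\Gamma$ be the semigroup generated by $\mathrm{Id}$ and $\bigcup_i\supp(A_i)$, and let $\hG$ be the closure of $\R_+\Gamma$. Each element of $\Gamma$ lies in $\supp(G_u)$ for some $u$, and a.s.\ all the $G_u$ lie in $\Gamma$. We use the following conditions.
\begin{enumerate}
\item[(I)] (Irreducibility) For all $i,j$ there is $g\in\Gamma$ with $g(i,j)>0$.
\item[(B)] (Branching) There are distinct words $u,u'$ of the same length and an index $j$ such that, with positive probability, the $j$-th rows of $G_u$ and $G_{u'}$ are both nonzero.
\item[(P)] (Proximality) $\hG$ contains a matrix of rank one.
\end{enumerate}
If $\Gamma$ contains a strictly positive matrix, then (I) and (P) hold. If the nonzero weights are allowable and $\PP[N\ge2]>0$, then (B) holds. So the standing assumptions of \cite{ML} imply all three conditions.

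Under (I), we call the weights \emph{conservative} if $M$ is finite with spectral radius $1$, and its positive right and left eigenvectors $v$ and $w$ satisfy
\begin{equation}\label{cons}
\langle w,\,g(Y_1v-v)\rangle=0\quad\text{a.s., for every }g\in\Gamma .
\end{equation}
For $d=1$ this means that $\sum_iA_i=1$ a.s. If $\Gamma$ has no nontrivial invariant linear subspace, \eqref{cons} means that $Y_1v=v$ a.s.

A nonempty closed set $F\subset\R_+^d$ is \emph{stable} if, for almost every realization of the weights, $\sum_iA_ix_i\in F$ for all sequences $(x_i)$ in $F$ for which the series converges. A tuple $(g_1,\dots,g_k)$ of matrices is \emph{admissible} if it belongs to $\supp(G_{u_1},\dots,G_{u_k})$ for some antichain of $k$ distinct words $u_1,\dots,u_k$. For a cone $C$, put
\[
[C]=\overline{\{g_1y_1+\dots+g_ky_k:\ k\le d,\ y_j\in C,\ (g_1,\dots,g_k)\text{ admissible}\}} .
\]

\subsubsection{Support of solution}

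Our main result is the following.

\begin{theorem}[Support of solution]\label{main}
Assume (I) and (B), and that the weights are not conservative. Let $Z$ be a solution of \eqref{eq}. Then $\supp(Z)$ is a cone, and there is a smallest stable cone $K\ne\{0\}$. If (P) holds, or if $\E|Z|<\infty$, then
\[
\supp(Z)=K=\overline{\{s_1g_1x_0+\dots+s_kg_kx_0:\ k\le d,\ s_j\ge0,\ (g_1,\dots,g_k)\text{ admissible}\}} .
\]
Here $x_0$ is any nonzero point of $K$. One may take $x_0=v(a)$ for any $a>0$ in $\Gamma$, or any nonzero column of a rank-one matrix in $\hG$.
\end{theorem}

Without (P), non-integrable solutions can have different supports (Example~\ref{exP}). The next theorem shows that they differ only through one convex cone. Let $r$ be the least rank of a nonzero matrix in $\hG$.

\begin{theorem}[Support without proximality]\label{general}
Assume (I) and (B), that the weights are not conservative, and that \eqref{eq} has a solution. There is a projection $\pi\in\hG$ of rank $r$ such that, for every solution $Z$, the set $C=\pi\supp(Z)$ is a closed convex cone and $\supp(Z)=[C]$.
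\end{theorem}

We do not determine which cones $C$ occur when $r\ge2$ and $\E|Z|=\infty$. The conservative case is settled by the following theorem.

\begin{theorem}[Support in the conservative case]\label{compact}
Assume (I) and (B), and let $Z$ be a solution of \eqref{eq}. The following are equivalent:
\begin{enumerate}
\item[(a)] the weights are conservative;
\item[(b)] $0\notin\supp(Z)$;
\item[(c)] $\supp(Z)$ is bounded;
\item[(d)] $\langle t,Z\rangle$ is a.s.\ constant for some nonzero $t\in\R_+^d$.
\end{enumerate}
When they hold, $\supp(Z)$ is the smallest stable subset of the simplex
\[
\Sigma=\{x\in\R^d_+:\langle w,x\rangle=\langle w,\E Z\rangle\}.
\]
If moreover $\Gamma$ contains a strictly positive matrix, then so does $\mathcal Y=\bigcup_n\supp(Y_n)$, and $\supp(Z)=\overline{\mathcal Yx_0}$, where $x_0\in\Sigma$ is the Perron--Frobenius eigenvector of any $b>0$ in $\mathcal Y$.
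\end{theorem}

Under the hypotheses of any of Theorems 1.1--1.3 of \cite{ML}, the support contains $0$. The weights are then not conservative, and Theorem~\ref{main} replaces the inclusions of those theorems by an equality. For a closer comparison, let
\[
\Lambda=\overline{\{v(a):a\in\Gamma,\ a>0\}},
\]
and let $H$ and $D$ be as in \eqref{ML}.

\begin{corollary}[Allowable weights and the i.i.d.\ case]\label{cor}
Assume that $\PP[N\ge2]>0$, that the nonzero elements of $\Gamma$ are allowable and one of them is strictly positive, and that the weights are not conservative. Let $Z$ be any solution of \eqref{eq}.
\begin{enumerate}
\item The support of $Z$ contains $\R_+\Lambda$, and its convex hull is $H$.
\item Suppose that $N<\infty$ a.s.\ and that, given $N$, the nonzero weights $A_1,\dots,A_N$ are i.i.d.\ with a fixed law $\mu$. Then $\supp(Z)$ is the smallest closed cone $F\ne\{0\}$ such that
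\begin{equation}\label{iid}
a_1F+\dots+a_nF\subset F\quad\text{for all integers }n\le\esssup N\text{ and all }a_i\in\supp(\mu).
\end{equation}
It contains $D$, and it equals $H$ if $\esssup N\ge\dim H$.
\end{enumerate}
\end{corollary}

\subsection{Examples}

\begin{example}[Both inclusions in \eqref{ML} can be strict]
Let $N$ be constant with $2\le N<d$. Take linearly independent vectors $v_1,\dots,v_d>0$ of norm $1$, and $0<\theta<1/d$. Put $a_j=v_j\one^T$ for $1\le j\le d$, and $a_0=\theta\,\mathrm{Id}+(1-\theta)a_1$. For $i\le N$ let $A_i=T_iB_i$, where $T_i$ is uniform on $\{\frac1{2N},\frac3{2N}\}$, $B_i$ is uniform on $\{a_0,\dots,a_d\}$, and all these variables are independent.

The $a_j$ are column-stochastic, $N\E T_1=1$ and $N\E T_1^2<1$. So the martingale $Y_nv$ converges in $L^2$ to a solution $Z$. Since $T_1<1$ and $\frac12a_1,\frac32a_1\in\supp(Y_1)$, all the hypotheses of \cite[Theorem 1.1]{ML} hold.

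Here $\Lambda=\{\theta^nv_j+(1-\theta^n)v_1:n\ge0,\ j\le d\}$. Thus $H$ is generated by the $v_j$, while $D$ has Lebesgue measure zero. By \eqref{iid}, the support contains $a_0^nH$ as soon as $N^n\ge d$. It therefore has interior points and differs from $D$.

Now use coordinates in the basis $(v_j)$. If $x\in H$, every coordinate of $a_kx$, except the one of index $\max(k,1)$, is at most $\theta|a_kx|$. As $N<d$, a.s.\ some coordinate of $Z$ is at most $\theta|Z|$. Hence $v_1+\dots+v_d\in H\setminus\supp(Z)$.
\end{example}

\begin{example}[Conservative weights]
Let $X>0$ be any random vector with $|X|=1$, and let $N=2$ and $A_1=A_2=\frac12X\one^T$. Then $X$ is a solution. So every nonempty compact subset of the open unit simplex occurs as a support in Theorem~\ref{compact}.
\end{example}

\begin{example}[Condition (P) cannot be omitted]\label{exP}
Let $d=N=2$, $A_1=\frac14\mathrm{Id}$ and $A_2=\frac14\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then (I) and (B) hold and $r=2$. Let $X,X'$ be i.i.d.\ with $\E e^{-sX}=e^{-\sqrt s}$. For each $\theta\in[0,1]$, the vector $X(1,\theta)^T+X'(\theta,1)^T$ is a solution. Its support is the convex cone generated by $(1,\theta)^T$ and $(\theta,1)^T$, which depends on $\theta$.
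\end{example}

\begin{example}[Conditions (I) and (B) cannot be omitted]
Let $d=N=2$ and $A_1=A_2=\mathrm{diag}(\frac14,\frac1{16})$, so that (B) and (P) hold. Let $(X_k)$ be a Poisson process on $(0,\infty)$ with intensity $x^{-3/2}dx$. Superposing two independent copies and dividing all points by $4$ gives the same process. Hence $Z=(\sum_k X_k,\sum_k X_k^2)^T$ is a solution. Its support lies in $\{(x,y):y\le x^2\}$ and contains $(x,x^2)$ for all $x\ge0$. It is neither bounded nor a cone.

If $d=N=1$ and $A_1=1$, then (I) and (P) hold and every law is a fixed point.
\end{example}

\subsection{The structure of the paper}

In Section~\ref{s2} we derive from the mere existence of a solution the estimates that usually come from moment conditions. The main one, Proposition~\ref{line}, says that no mass escapes certain stopping lines. Section~\ref{s3} treats integrable solutions and the conservative case. In Section~\ref{s4} we construct $\pi$, show that it maps the support onto a convex cone, and stop each line of descent when $G_u$ is close to $G_u\pi$. The Appendix proves an elementary lemma on stable sets.

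From \cite{ML} we take the iteration of support inclusions along the tree, the use of Carath\'eodory's theorem, and the idea of applying powers of a contracting matrix to distant points of the support. The use of stopping lines for the smoothing transform goes back to \cite{BK}. Projections of minimal rank are a standard tool for semigroups of nonnegative matrices; see Radjavi \cite{Rad}.

\section{The weighted tree without moment conditions}\label{s2}

From now on (I) and (B) are in force, $Z$ is a solution and $S=\supp(Z)$. We often use the following form of (I):
\begin{equation}\label{connect}
\text{if }a,b\ge0\text{ are nonzero, then }a\gamma b\ne0\text{ for some }\gamma\in\Gamma .
\end{equation}
Here $a$ is a matrix, and $b$ is a matrix or a vector.

By Kolmogorov's extension theorem we may assume that there are random vectors $Z_u$, $u\in\U$, with
\[
Z_\emptyset=Z,\qquad Z_u=\sum_iA_{ui}Z_{ui}\quad\text{a.s.},
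\]
and with the following property. For each $n$, the subtrees rooted in generation $n$, with their marks $A$ and $Z$, are i.i.d.\ copies of the whole marked tree and are independent of $\F_n=\sigma(A_u:1\le|u|\le n)$. This is the recursive tree process of \cite{AB}.

Put $f(u)=|G_uZ_u|$. Then $f(u)=\sum_if(ui)$. So the sum of $f$ over an antichain of descendants of $u$ is at most $f(u)$.

The \emph{first-entrance line} of a Borel set $O$ of matrices is the antichain
\[
\LL=\{u:\ G_u\in O,\ G_{u|k}\notin O\text{ for all }k<|u|\}.
\]
Given $\LL$ and $(G_u)_{u\in\LL}$, the $Z_u$ with $u\in\LL$ are i.i.d.\ copies of $Z$. This is the usual branching property on stopping lines \cite{Jag}; it follows by conditioning on one generation at a time.

\subsection{Stable sets}

\begin{lemma}\label{stable}
\begin{enumerate}
\item $S$ is stable.
\item If $(g_j)_j$ is admissible and $(g_{jl})_l$ is admissible for each $j$, then $(g_jg_{jl})_{j,l}$ is admissible.
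\item A closed set $F\subset\R_+^d$ containing $0$ is stable if and only if $g_1F+\dots+g_kF\subset F$ for all admissible tuples. In that case $gF\subset F$ for all $g\in\Gamma$.
\item If $C$ is a cone, then $[C]$ is a cone and is the smallest stable set containing $C$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. Note also that a closed convex cone invariant under $\Gamma$ is stable, directly from the definition.

\subsection{Size of the weights}

For $t\in\R_+^d$, $s\ge0$ and $n\ge0$, put
\[
\Delta(t)=\E[1-e^{-\langle t,Z\rangle}],\quad \delta(s)=\E[1-e^{-s|Z|}],\quad m_n=\sup_{|u|=n}\|G_u\|,\quad \sigma_n=\sum_{|u|=n}\|G_u\| .
\]
By concavity, $\Delta(ct)\ge c\Delta(t)$ and $\delta(cs)\ge c\delta(s)$ for $c\in[0,1]$.

\begin{lemma}\label{compare}
There is $c_0>0$ such that $c_0\,\delta(|t|)\le\Delta(t)\le\delta(|t|)$ for all $t\in\R_+^d$. In particular, each coordinate of $Z$ is positive with positive probability.
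\end{lemma}

\begin{proof}
The upper bound is clear. By (I) there is $c\in(0,1)$ such that, for all $i,j$, some word $u$ satisfies $\PP[G_u(i,j)>c]\ge c$. Choose $i$ with $t(i)\ge|t|/d$. We have $\langle t,Z\rangle\ge t(i)G_u(i,j)Z_u(j)$, and $Z_u$ is independent of $G_u$. Hence, for every $j$,
\[
\Delta(t)\ge c\,\Delta(c|t|\mathbf e_j/d)\ge (c^2/d)\,\Delta(|t|\mathbf e_j).
\]
Sum over $j$ and use $\delta(s)\le\sum_j\Delta(s\mathbf e_j)$.
\end{proof}

\begin{lemma}\label{small}
Almost surely, $\sup_nm_n<\infty$ and $m_n\to0$. Consequently $\Gamma$ contains nonzero matrices of arbitrarily small norm.
\end{lemma}

\begin{proof}
(1) For $s>0$, call $u$ an \emph{$s$-fork} if it has two descendants $u',u''$, neither an ancestor of the other, with $f(u')>s$ and $f(u'')>s$. We first show that a.s.\ the $s$-forks have bounded length. An antichain in $\{u:f(u)>s\}$ has at most $|Z|/s$ elements. Take one of maximal cardinality. A fork longer than all its elements has at most one ancestor in it. Removing that ancestor, if any, and adding $u',u''$ would give a larger antichain. So there is no such fork.

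(2) By (B) and (I), for each $i$ there are distinct words $\xi,\xi'$ of equal length such that, with positive probability, the $i$-th rows of $G_\xi$ and $G_{\xi'}$ are both nonzero. By independence and Lemma~\ref{compare}, there is $c>0$ such that for every $i$ these words satisfy
\[
\PP\big[(G_\xi Z_\xi)(i)>c,\ (G_{\xi'}Z_{\xi'})(i)>c\big]\ge c .
\]
If $\|G_u\|>s$, then some column of $G_u$ has sum greater than $s/d$. On this event, $u$ is therefore a $(cs/d)$-fork with conditional probability at least $c$, given $\F_{|u|}$.

Order $\U$ by length, and each generation by a fixed enumeration. Decomposing according to the first word with $|u|\ge n$ and $\|G_u\|>s$, we get
\[
c\,\PP\big[\sup_{k\ge n}m_k>s\big]\le\PP[\text{there is a $(cs/d)$-fork of length at least }n].
\]
By (1), the right side tends to $0$ as $n\to\infty$. For $n=0$ it is at most $\PP[|Z|>cs/d]$, which tends to $0$ as $s\to\infty$. This proves the first assertion. The second follows because, on $\{Z\ne0\}$, every generation contains a word with $G_u\ne0$.
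\end{proof}

\begin{lemma}\label{tight}
There is $c_1<\infty$ with the following property. If $\LL$ is a generation or a first-entrance line, and $T_\LL=\sum_{u\in\LL}\|G_u\|\,|Z_u|$, then
\begin{equation}\label{T}
\E[1-e^{-sT_\LL}]\le \E\Big[1\wedge\sum_{u\in\LL}\delta(s\|G_u\|)\Big]\le c_1\delta(s),\qquad s>0 .
\end{equation}
In particular $T_\LL<\infty$ a.s. Moreover, if $\E|Z|=\infty$, then $\sigma_n\to0$ in probability.
\end{lemma}

\begin{proof}
The left side of \eqref{T} equals $\E[1-\prod_{u\in\LL}(1-\delta(s\|G_u\|))]$, which gives the first inequality. Since $|Z|\ge\sum_{u\in\LL}\langle G_u^T\one,Z_u\rangle$ and $|G_u^T\one|=\|G_u\|$, Lemma~\ref{compare} yields
\[
\delta(s)\ge\E\Big[1-\prod_{u\in\LL}\big(1-\Delta(sG_u^T\one)\big)\Big]\ge\E\Big[1-\exp\Big(-c_0\sum_{u\in\LL}\delta(s\|G_u\|)\Big)\Big].
\]
This gives the second inequality with $c_1=(1-e^{-c_0})^{-1}$.

If $\E|Z|=\infty$, then $\delta(x)/x\to\infty$ as $x\to0$. On $\{\sigma_n>0\}$, concavity gives $\sum_{|u|=n}\delta(s\|G_u\|)\ge\sigma_n\,\delta(sm_n)/m_n$. By Lemma~\ref{small} and \eqref{T}, $\limsup_n\PP[\sigma_n>\varepsilon]\le c_1\delta(s)$ for all $\varepsilon,s>0$. Let $s\to0$.
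\end{proof}

\subsection{First-entrance lines carry all the mass}

\begin{proposition}\label{line}
Let $O$ be an open set of nonzero matrices, invariant under multiplication by positive scalars. Suppose that $g\Gamma\cap O\ne\emptyset$ for every nonzero matrix $g\ge0$. Then the first-entrance line $\LL$ of $O$ satisfies
\[
Z=\sum_{u\in\LL}G_uZ_u\quad\text{a.s.}
\]
\end{proposition}

\begin{proof}
(1) We first prove a one-step estimate. The set $\{g\ge0:\|g\|=1\}$ is compact and $O$ is open. So there are finitely many words $\xi_j$, events $E_j\in\F_{|\xi_j|}$ of positive probability, and $c\in(0,1)$ with the following property. For each nonzero $g\ge0$ there is $j=j(g)$, chosen measurably, such that
\[
gG_{\xi_j}\in O\quad\text{and}\quad\|gG_{\xi_j}\|\ge c\|g\|\qquad\text{on }E_j .
\]
Let $k\ge1$ bound the lengths of the $\xi_j$, and fix $L>0$. Let $0<\|g\|\le L$, $j=j(g)$ and $\xi=\xi_j$. Given $\F_{|\xi|}$, the variables $|gG_\xi Z_\xi|$ and $|gZ|-|gG_\xi Z_\xi|$ are independent, and the second is at most $L|Z|$. By Lemma~\ref{compare},
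\begin{align}
\E\big[(e^{|gG_\xi Z_\xi|}-1)e^{-|gZ|};E_j\big]
&\ge\E\big[\Delta((gG_\xi)^T\one)\,e^{-L|Z|};E_j\big]\notag\\
&\ge c_0c\,\delta(\|g\|)\,\E[e^{-L|Z|};E_j]\notag\\
&\ge\theta\,\E[1-e^{-|gZ|}],\label{step}
\end{align}
where $\theta\in(0,1)$ depends on $L$ but not on $g$.

(2) We next iterate this estimate. Let $R_n$ be the set of words $u$ of length $n$ such that $G_{u|l}\notin O$ and $0<\|G_{u|l}\|\le L$ for all $l\le n$. Put
\[
q_n=\E\Big[e^{-|Z|}\sum_{u\in R_n}(e^{f(u)}-1)\Big].
\]
The function $x\mapsto e^x-1$ is superadditive on $\R_+$, so $q_n\le1$.

Let $u\in R_n$ and $j=j(G_u)$, and let $E_j^u$ be the event $E_j$ for the subtree rooted at $u$. On $E_j^u$ we have $G_{u\xi_j}\in O$. Then neither $u\xi_j$ nor any of its descendants lies in $R_{n+k}$. By superadditivity,
\[
\sum_{u'\in R_{n+k},\ u'|n=u}(e^{f(u')}-1)\le(e^{f(u)}-1)-(e^{f(u\xi_j)}-1)\,1_{E_j^u}.
\]
Multiply by $e^{-|Z|}=e^{-(|Z|-f(u))}e^{-f(u)}$. Given $\F_n$, the first factor is independent of the subtree rooted at $u$. By \eqref{step} with $g=G_u$, the conditional expectation of the subtracted term is thus at least $\theta$ times that of $e^{-|Z|}(e^{f(u)}-1)$. Summing over $u\in R_n$, we obtain $q_{n+k}\le(1-\theta)q_n$. Hence $q_n\to0$.

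(3) The vector $Z-\sum_{u\in\LL}G_uZ_u$ is nonnegative. On $\{\sup_lm_l\le L\}$, its norm is at most $\sum_{u\in R_n}f(u)$ for every $n$. Since $f(u)\le e^{f(u)}-1$ and $q_n\to0$, it vanishes a.s.\ on this event. Let $L\to\infty$ and use Lemma~\ref{small}.
\end{proof}

\section{Integrable solutions and the conservative case}\label{s3}

Suppose that $v=\E Z$ is finite. Then $v>0$ by Lemma~\ref{compare}, and $Mv=v$ by \eqref{eq}. So $M$ is finite, has spectral radius $1$, and is irreducible by (I). Moreover $c_2:=\sup_n\E\sigma_n=\sup_n\|M^n\|$ is finite. If $w>0$ is a left eigenvector of $M$, the Perron--Frobenius theorem gives
\begin{equation}\label{cesaro}
\frac1n\sum_{k<n}M^k\longrightarrow\frac{vw^T}{\langle w,v\rangle}.
\end{equation}

\begin{lemma}\label{lln}
Suppose that $v=\E Z$ is finite.
\begin{enumerate}
\item $Y_nv\to Z$ in probability.
\item Let $X\ge0$ be an integrable random vector. For each $n$, let $(X_u)_{|u|=n}$ be i.i.d.\ copies of $X$, independent of $\F_n$. Then
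\[
\limsup_{n\to\infty}\E\Big[1\wedge\Big|Z-\sum_{|u|=n}G_uX_u\Big|\Big]\le c_2\,|v-\E X| .
\]
\item If a stable set $F$ contains a point $x$ with $\langle w,x\rangle=\langle w,v\rangle$, then $S\subset F$. In particular, $S$ is contained in every stable cone other than $\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, write $X-\E X=X'+X''$, where $X'$ is a bounded centered function of $X$ and $\E|X''|\le\varepsilon$. Given $\F_n$, the second moment of $\sum_{|u|=n}G_uX'_u$ is at most a constant times $m_n\sigma_n$. This tends to $0$ in probability, by Lemma~\ref{small} and because $c_2<\infty$. Also $\E|\sum_{|u|=n}G_uX''_u|\le c_2\varepsilon$. Therefore
\[
\sum_{|u|=n}G_uX_u-Y_n\E X\to0\quad\text{in probability}.
\]
Taking $X_u=Z_u$ proves Part 1. Part 2 follows, since $\E|Y_n(v-\E X)|\le c_2|v-\E X|$.

For Part 3, iterate the definition of stability. It gives $\sum_{|u|=n}G_ux_u\in F$ a.s., for all bounded families $(x_u)$ in $F$; the series involved converge because $M$ is finite. In particular, $M^kx=\E Y_kx$ lies in the closed convex hull of $F$. By \eqref{cesaro}, so does $v$. We can thus choose $X$ with finitely many values, all in $F$, and with $\E X$ arbitrarily close to $v$. Part 2 then shows that $\dist(Z,F)=0$ a.s.
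\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
(1) We first prove that (a) implies (b), (c) and (d). Applying \eqref{cons} at each word of generation $n$, with $g=G_u$, gives $\langle w,Y_{n+1}v\rangle=\langle w,Y_nv\rangle$. Hence $\langle w,Y_nv\rangle=\langle w,v\rangle$ a.s.\ for all $n$. So $\sigma_n$ is bounded below by a positive constant, and $\E|Z|<\infty$ by Lemma~\ref{tight}. Then $\E Z$ is a multiple of $v$, and Part 1 of Lemma~\ref{lln} gives $\langle w,Z\rangle=\langle w,\E Z\rangle$ a.s. Thus $S\subset\Sigma$.

(2) We next prove that each of (b) and (c) implies (d). For $t\ge0$, let $h_-(t)$ and $h_+(t)$ be the infimum and the supremum of $\langle t,x\rangle$ over $x\in S$. Apply the stability of $S$ with arbitrary $x_1,\dots,x_k\in S$ and with $x_i=Z_i$ for $i>k$, and let $k\to\infty$. This shows that a.s., for all $t\ge0$,
\begin{equation}\label{h}
h_-(t)\le\sum_{|u|=n}h_-(G_u^Tt),\qquad h_+(t)\ge\sum_{|u|=n}h_+(G_u^Tt)
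\end{equation}
for $n=1$, and hence for all $n$ by iteration.

Assume (b). Then $h_-(\one)>0$. Since $h_-(t)\le|t|h_-(\one)$, \eqref{h} gives $\sigma_n\ge1$. By Lemma~\ref{tight}, $v=\E Z$ is finite. The upper semicontinuous function $h_-(\cdot)/\langle\cdot,v\rangle$ attains its maximum $\lambda>0$ on the unit simplex at some point $t$. By \eqref{h},
\[
\lambda\langle t,v\rangle=h_-(t)\le\lambda\langle t,Y_nv\rangle\quad\text{a.s.}
\]
The two sides have the same expectation, so they are a.s.\ equal. Letting $n\to\infty$ gives $\langle t,Z\rangle=\langle t,v\rangle$ a.s.

Assume (c). Then $v=\E Z$ is finite and $h_+$ is continuous. The same argument applies, with the inequality reversed, at a point where $h_+(\cdot)/\langle\cdot,v\rangle$ attains its minimum $\lambda\ge1$.

(3) We then prove that (d) implies (a). Let $W$ be the closed convex cone of all $t\ge0$ such that $\langle t,Z\rangle$ is a.s.\ constant. If $t\in W$, then given $\F_1$ the variables $\langle A_i^Tt,Z_i\rangle$ are independent and have a constant sum. Each of them is therefore constant, that is, $A_i^Tt\in W$ a.s. Hence $g^TW\subset W$ for all $g\in\Gamma$.

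By (d) and (I), $W$ contains a strictly positive vector. So $Z$ is bounded and $v=\E Z$ is finite. Now $M^TW\subset W$, and \eqref{cesaro} gives $w\in W$. For $g\in\Gamma$ we have $g^Tw\in W$, and thus
\[
\langle w,gY_1v\rangle=\E[\langle g^Tw,Z\rangle\mid\F_1]=\langle w,gv\rangle\quad\text{a.s.}
\]

(4) We finally identify $S$ under (a). It is a stable subset of $\Sigma$, and it is the smallest one by Part 3 of Lemma~\ref{lln}.

Suppose that $\Gamma$ contains a strictly positive matrix. Then $\PP[Y_n>0]>0$ for some $n$. So $\mathcal Y$ contains a strictly positive matrix and $M$ is primitive. By stability, $Y_nS\subset S$ a.s.\ for every $n$, whence $bS\subset S$ for all $b\in\mathcal Y$. If $b>0$ and $x\in S$, the points $b^nx\in S\subset\Sigma$ converge to the eigenvector $x_0\in\Sigma$ of $b$. Thus $x_0\in S$ and $\overline{\mathcal Yx_0}\subset S$.

Conversely, apply Part 2 of Lemma~\ref{lln} with $X_u$ the copy of $Y_kx_0$ built on the subtree rooted at $u$. Then $\sum_{|u|=n}G_uX_u=Y_{n+k}x_0\in\mathcal Yx_0$ a.s. Since $\E X=M^kx_0\to\E Z$ as $k\to\infty$, we get $Z\in\overline{\mathcal Yx_0}$ a.s.
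\end{proof}

\section{Support of solution: the non-conservative case}\label{s4}

\subsection{A projection of minimal rank}

Let $p=d!$. We use the following part of Perron--Frobenius theory \cite[Chapter 2]{BP}: if a nonnegative $d\times d$ matrix has spectral radius $\beta>0$, then each eigenvalue $\lambda$ of modulus $\beta$ satisfies $\lambda^p=\beta^p$. Eigenvalues are counted with algebraic multiplicity.

\begin{lemma}\label{proj}
There are $h\in\Gamma$, $\rho\in(0,1)$ and a projection $\pi\in\hG$ of rank $r$ such that $\rho^{-n}h^n\to\pi$. If $g\in\Gamma$ and $\pi g\pi\ne0$, then $(\pi g\pi)^p$ is a positive multiple of $\pi$.
\end{lemma}

\begin{proof}
(1) Let $b\in\hG$ have spectral radius $\beta>0$ and at most $r$ eigenvalues of modulus $\beta$. We first show that the powers of $a=(b/\beta)^p$ converge to a projection of rank $r$.

The eigenvalues of $a$ other than $1$ have modulus less than $1$. Let $P$ be the spectral projection for the eigenvalue $1$. It has rank at most $r$, and $\nu=(a-\mathrm{Id})P$ is nilpotent. If $\nu^k\ne0=\nu^{k+1}$ for some $k\ge1$, then $\binom nk^{-1}a^n\to\nu^k$. This would be a nonzero element of $\hG$ of rank less than $r$. So $\nu=0$ and $a^n\to P$. As $P\in\hG\setminus\{0\}$, its rank is $r$.

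(2) We next construct $h$. Choose $g_n\in\Gamma$ such that $g_n/\|g_n\|$ tends to a matrix $g_\infty$ of rank $r$. By Lemma~\ref{small}, there are nonzero $g'_n\in\Gamma$ with $\lambda_n:=\|g_n\|\|g'_n\|\to0$. We may assume that $g_n'/\|g_n'\|$ tends to a limit $g'_\infty$. By (I), there are $\gamma,\gamma'\in\Gamma$ such that $b_\infty=g_\infty\gamma g'_\infty\gamma'$ has a positive diagonal entry. So $b_\infty$ has positive spectral radius and at most $r$ nonzero eigenvalues.

The matrices $b_n=g_n\gamma g_n'\gamma'\in\Gamma$ satisfy $b_n/\lambda_n\to b_\infty$. By continuity of the spectrum, for large $n$ the matrix $b_n$ has spectral radius $\beta\in(0,1)$ and at most $r$ eigenvalues of modulus $\beta$. By (1), we can take $h=b_n^p$ and $\rho=\beta^p$.

(3) If $b=\pi g\pi\ne0$, then $b$ has rank exactly $r$. So it is invertible on the range of $\pi$, and (1) applies to it. The range of the resulting projection $P$ has dimension $r$ and lies in the range of $\pi$, so the two ranges agree. Thus $(b/\beta)^p$ is the identity on the range of $\pi$. It vanishes on $\ker\pi$, so it equals $\pi$.
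\end{proof}

We fix $h$, $\rho$ and $\pi$; their choice involves only $\Gamma$. For $F\subset\R^d_+$, let $F_\infty$ be its asymptotic cone, that is, the set of limits of sequences $\lambda_kx_k$ with $x_k\in F$, $\lambda_k>0$ and $\lambda_k\to0$.

\begin{lemma}\label{cone}
Let $F$ be a stable set containing $0$. Then
\[
C(F)=\{y\in\pi\R^d:\ \rho^ny\in F\text{ for all }n\in\mathbb Z\}
\]
is a closed convex cone, and $\pi F_\infty\subset C(F)\subset F$.
\end{lemma}

\begin{proof}
Write $C=C(F)$. It is closed, $0\in C\subset F$, and $\rho C=C$.

(1) We first observe that
\begin{equation}\label{blow}
x_k\in F,\quad n_k\to\infty\ \text{in }\mathbb Z,\quad\rho^{n_k}x_k\to x\qquad\Longrightarrow\qquad\pi x\in C .
\end{equation}
Indeed, for each $n\in\mathbb Z$ the points $h^{n_k+n}x_k$ lie in $F$ for large $k$, and they converge to $\rho^n\pi x$.

(2) We next show that $C+C\subset C$. By (B), there is an admissible pair $(g_1,g_2)$ whose $j$-th rows are both nonzero, for some $j$. By \eqref{connect}, choose $\gamma\in\Gamma$ with $\pi\gamma\mathbf e_j\ne0$, so that $\pi\gamma g_i\neq0$ for $i=1,2$. Then choose $\gamma_i\in\Gamma$ with
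\[
b_i:=\pi\gamma g_i\gamma_i\pi\ne0,\qquad i=1,2 .
\]
The pair $(\gamma g_1\gamma_1,\gamma g_2\gamma_2)$ is admissible by Lemma~\ref{stable}. Since a.s.\ all $G_u$ lie in $\Gamma$, we may also take $g_1,g_2\in\Gamma$. For $y_1,y_2\in C$, apply \eqref{blow} to
\[
x_k=\rho^{-k}(\gamma g_1\gamma_1y_1+\gamma g_2\gamma_2y_2)\in F .
\]
This gives $b_1C+b_2C\subset C$, and in particular $b_iC\subset C$. By Lemma~\ref{proj}, $b_i^p=\theta_i\pi$ with $\theta_i>0$. Hence
\[
\theta_1C+\theta_2C=b_1(b_1^{p-1}C)+b_2(b_2^{p-1}C)\subset C .
\]
The set $\Theta=\{\theta>0:\theta C\subset C\}$ is a closed multiplicative subsemigroup of $(0,\infty)$ containing $\theta_1$, $\theta_2$ and $\rho^{\mathbb Z}$. A nonempty closed subsemigroup of the compact group $(0,\infty)/\rho^{\mathbb Z}$ is a group. So $\Theta$ is a group, $\theta_iC=C$, and $C+C\subset C$.

(3) If $y\in C$, then $k\rho^ny\in C$ for all integers $k,n\ge0$. These points are dense in $\R_+y$. So $C$ is a convex cone.

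Finally, let $x=\lim\lambda_kx_k\in F_\infty$. Choose integers $n_k$ with $\rho^{n_k}/\lambda_k\in[\rho,1]$. Along a subsequence this ratio tends to some $\theta>0$. By \eqref{blow}, $\theta\pi x\in C$, and so $\pi x\in C$.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and \ref{general}}

\begin{proof}[Proof of Theorem~\ref{general}]
By Theorem~\ref{compact}, $S$ contains $0$ and is unbounded. Let $C=C(S)$ be the closed convex cone of Lemma~\ref{cone}.

(1) We first prove that $S$ lies in the closed convex hull $Q$ of $S_\infty$. The cone $Q$ is not $\{0\}$, and it is invariant under $\Gamma$ because $S$ is. So $Q$ is stable. If $\E|Z|<\infty$, the claim follows from Part 3 of Lemma~\ref{lln}.

Suppose that $\E|Z|=\infty$, and let $\varepsilon>0$. By compactness of the unit sphere, there is $c_\varepsilon<\infty$ such that $\dist(z,Q)\le\varepsilon|z|+c_\varepsilon$ for all $z\in S$. As $Q$ is a closed convex cone invariant under $\Gamma$,
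\[
\dist(Z,Q)\le\sum_{|u|=n}\|G_u\|\dist(Z_u,Q)\le\varepsilon\sum_{|u|=n}\|G_u\|\,|Z_u|+c_\varepsilon\sigma_n .
\]
Letting $n\to\infty$ and using Lemma~\ref{tight}, we get $\E[1-e^{-\dist(Z,Q)}]\le c_1\delta(\varepsilon)$. Since $\varepsilon$ is arbitrary, $Z\in Q$ a.s.

(2) By (1) and Lemma~\ref{cone}, $\pi S\subset\pi Q\subset C$. Also $C=\pi C\subset\pi S$. Hence $\pi S=C$. Since $S$ is stable and contains $C$, we have $[C]\subset S$.

(3) We finally prove that $S\subset[C]$. For $\varepsilon>0$, let
\[
O=\{b:\ \|b-b\pi\|<\varepsilon\|b\|\}.
\]
If $g\ge0$ is nonzero, choose $\gamma\in\Gamma$ with $g\gamma\pi\ne0$. Then $\rho^{-n}g\gamma h^n\to g\gamma\pi\in O$, so $g\gamma h^n\in O$ for large $n$. By Proposition~\ref{line}, the first-entrance line $\LL$ of $O$ satisfies $Z=\sum_{u\in\LL}G_uZ_u$ a.s.

The series $Z'=\sum_{u\in\LL}G_u\pi Z_u$ converges, because $T_\LL<\infty$. Almost surely, all the $\pi Z_u$ lie in $C$, and $(G_u)_{u\in U}$ is admissible for every finite antichain $U$. By Lemma~\ref{stable}, the partial sums of the series lie in $[C]$, and hence so does $Z'$. By the definition of $O$, $|Z-Z'|\le\varepsilon T_\LL$. So \eqref{T} gives
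\[
\E\big[1-e^{-\dist(Z,[C])}\big]\le c_1\delta(\varepsilon).
\]
The constant $c_1$ does not depend on $\LL$. Letting $\varepsilon\to0$, we conclude that $Z\in[C]$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{general}, $S$ is a cone.

(1) We first construct $K$. By (I), choose $\gamma_1,\dots,\gamma_l\in\Gamma$ with strictly positive sum, and put $b=\pi(\gamma_1+\dots+\gamma_l)$. Each row of $b$ is zero or strictly positive. Apply the Perron--Frobenius theorem to the principal submatrix indexed by the nonzero rows. It shows that there is a vector $x_*$ such that $b^nx/|b^nx|\to x_*$ for every nonzero $x\ge0$.

Let $F\ne\{0\}$ be a stable cone. Then $F_\infty=F$, so Lemma~\ref{cone} gives $\pi\gamma_iF\subset C(F)$ for each $i$. By convexity, $bF\subset C(F)\subset F$. Hence $x_*\in F$. Therefore $K=[\R_+x_*]$ is the smallest stable cone other than $\{0\}$.

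(2) If $x_0\in K\setminus\{0\}$, then $[\R_+x_0]$ is a nonzero stable cone contained in $K$, so it equals $K$. The closed cone $K$ is invariant under $\hG$. If $a\in\hG$ has rank one, choose $\gamma\in\Gamma$ with $a\gamma x_*\ne0$. Then $K$ contains the ray $\R_+a\gamma x_*=a\R_+^d$. If $a\in\Gamma$ is strictly positive, then $v(a)=\lim_n a^nx_*/|a^nx_*|\in K$.

(3) As $S$ is a nonzero stable cone, $K\subset S$. If (P) holds, then $\pi$ has rank one. By (2), $\pi S\subset K$, and so $S=[\pi S]\subset K$. If $\E|Z|<\infty$, then $S\subset K$ by Part 3 of Lemma~\ref{lln}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

Conditions (I), (B) and (P) hold, so $S=K\supset\R_+\Lambda$ by Theorem~\ref{main}. The case $d=1$ is then clear, and we assume $d\ge2$.

(1) Let $g,a\in\Gamma$ with $g\ne0$ and $a>0$. Then $ga^n>0$ and $v(ga^n)\to gv(a)/|gv(a)|$. So the convex cone $H$ is invariant under $\Gamma$. It is closed, because $\Lambda$ is a compact subset of the unit simplex. Hence $H$ is stable and $K\subset H$. This proves Part 1.

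(2) In the i.i.d.\ case the tuples $(a_1,\dots,a_n)$ in \eqref{iid} are admissible, and on $\{N\ge1\}$ the tuple $(A_1,\dots,A_N)$ is a.s.\ one of them. So a closed cone is stable if and only if it satisfies \eqref{iid}.

Let $g_1,\dots,g_n\in\Gamma$ be strictly positive, with $n\le\esssup N$. Write $g_i=a_ig_i'$ with $a_i\in\supp(\mu)$ and $g_i'\in\Gamma$. Then $\R_+v(g_i)=\R_+a_ig_i'v(g_i)\subset a_iK$. By \eqref{iid}, $\sum_i\R_+v(g_i)\subset K$. Taking limits gives $D\subset K$. If $\esssup N\ge\dim H$, then $D=H$ by Carath\'eodory's theorem for cones. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{stable}]
(1) For almost every value $(a_i)$ of the weights, the series $\sum_ia_iZ_i$ converges a.s.\ and its support lies in $S$. Fix such a value. The tails $\sum_{i>n}a_iZ_i$ tend to $0$ a.s., so their supports contain points $y_n$ with $y_n\to0$. Let $x_i\in S$. By independence, $\sum_{i\le n}a_ix_i+y_n$ lies in the support of $\sum_ia_iZ_i$, hence in $S$. Let $n\to\infty$.

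(2) Let $(u_j)$ and $(u_{jl})_l$ be antichains witnessing admissibility. The concatenated words $u_ju_{jl}$ form an antichain. The weights in the subtrees rooted at the $u_j$ are independent of each other and of $(G_{u_j})_j$. The claim follows from the continuity of matrix multiplication.

(3) Let $F$ be stable with $0\in F$, and let $\{u_1,\dots,u_k\}$ be an antichain. By induction on the maximal length of the $u_j$, placing $0$ at the unused children, we find that a.s.\ $\sum_jG_{u_j}F\subset F$. The tuples with $\sum_jg_jF\subset F$ form a closed set, which therefore contains $\supp(G_{u_1},\dots,G_{u_k})$.

Conversely, a.s.\ $(A_1,\dots,A_n)$ is admissible for all $n$. So the stated inclusions put the partial sums of $\sum_iA_ix_i$ in $F$, and hence also their limit. The last assertion holds because every $g\in\Gamma$ is an admissible $1$-tuple.

(4) Let $T$ be the set of sums $\sum_{j\le k}g_jy_j$ with $(g_j)$ admissible and $y_j\in C$, where $k$ is arbitrary. By Carath\'eodory's theorem for cones, such a sum is a nonnegative combination of at most $d$ of its terms. Subtuples of admissible tuples are admissible, so $\overline T=[C]$.

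The set $T$ is a cone, and it contains $C$ because $G_\emptyset=\mathrm{Id}$. By (2), $\sum_jg_jT\subset T$ for every admissible tuple, and the same holds for $\overline T$. By (3), $[C]$ is stable, and every stable set containing $C$ contains $[C]$.
\end{proof}

\end{document}
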